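\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Intrinsically linked graphs and prescribed linking numbers modulo a power of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=2^r$. We show that every embedding of a complete graph on $O(q^{2/3})$ vertices contains two component links with linking numbers in every residue class mod $q$. This order is optimal for each class, if the linking number is to be nonzero.

For links of $n$ components, all the pairwise linking numbers can be prescribed mod $q$ at once, using $n^2+n^{5/3}q^{2/3}$ vertices up to logarithmic factors. We also prove a lower bound of $n^2+n^{3/2}q^{2/3}$, again up to logarithmic factors.
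\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon \cite{cg} and Sachs \cite{sachs} showed that every embedding of $K_6$ in three-space contains two triangles with odd linking number. Larger complete graphs force larger linking numbers \cite{flapan,st}, even between all pairs of components of a link \cite{fmn}.

Our subject is the arithmetic of these linking numbers. Fleming and Diesl \cite[Theorem 2.5]{fd} proved that, for $q=2^r$, every embedding of a complete graph of order exponential in $q$ contains a two component link whose linking number is a nonzero multiple of $q$. They asked for better upper bounds, for lower bounds, and for a version with three components in which every pairwise linking number is divisible by $q$. Fleming \cite{fleming} extended the theorem to all moduli. Tuffley lowered the number of vertices to $O(q^3)$ \cite{tuffley1} and then to $24q^2$ \cite{tuffley2}. In \cite{tuffley2} he also obtained links of $n$ components with all pairwise linking numbers nonzero multiples of $q$, by a construction whose size is at least doubly exponential in $n$.

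We replace divisibility by an arbitrary congruence mod $q=2^r$. An early result of this kind is \cite[Proposition 2.7]{fd}, which finds linking number $2$ mod $4$ in $K_{10}$. Below, $C$ and $c$ are positive absolute constants that may change from line to line, and logarithms are to base two. For two components we find the exact order of growth.

\medskip
\noindent\textbf{Theorem \ref{two}.} \textsl{If $N\ge Cq^{2/3}$, every embedding of $K_N$ contains a cycle $L$ such that $\lk(A,L)$ takes every value mod $q$ as $A$ ranges over the cycles disjoint from $L$.}

\medskip
\noindent\textbf{Theorem \ref{twolower}.} \textsl{If $N\le cq^{2/3}$, then for each integer $t$ some embedding of $K_N$ has no nonzero linking number congruent to $t$ mod $q$.}

\medskip
Applying Theorem \ref{two} with modulus $2q$, we see that $O(2^{2r/3})$ vertices force a nonzero linking number in every class mod $q$. In particular they force $\lk(A,L)=2^rk$ with $k$ \emph{odd}.

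For $n\ge2$, let $N(n,q)$ be the least $N$ with the following property: for all integers $t_{ij}$, every embedding of $K_N$ contains a link $L_1,\dots,L_n$ with $\lk(L_i,L_j)\equiv t_{ij}$ mod $q$ for all $i<j$.

\medskip
\noindent\textbf{Theorem \ref{many}.} $N(n,q)\le C\bigl(n^2r+n^{5/3}(rq)^{2/3}\bigr)\log(nr)$.

\medskip
\noindent\textbf{Theorem \ref{manylower}.} $\displaystyle N(n,q)\ge c\Bigl(\frac{n^2r}{\log(nr)}+\frac{n^{3/2}q^{2/3}}{\sqrt{\log(nq)}}\Bigr)$.

\medskip
So a number of vertices polynomial in both $n$ and $q$ forces all pairwise linking numbers to be odd multiples of $q$. Fewer vertices suffice when only the linking numbers with one component are prescribed, as in \cite[Corollary 2.6]{fd}. The following bound is optimal in both parameters, apart from the logarithm.

\medskip
\noindent\textbf{Corollary \ref{keys}.} \textsl{If $N\ge C(n+(nq)^{2/3})\log^3(nq)$, then for all integers $t_1,\dots,t_n$, every embedding of $K_N$ contains a link $L,Z_1,\dots,Z_n$ with $\lk(L,Z_i)\equiv t_i$ mod $q$.}

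\medskip
Powers of two are the only moduli for which arbitrary residues can be forced. Indeed, for odd $p$, replacing each crossing of a diagram by $p$ half twists multiplies every linking number by $p$; compare \cite{flapan}.

Theorems \ref{many} and \ref{manylower} agree up to logarithmic factors when $n$ is fixed, and also whenever $q\le\sqrt n$. We have not determined the exact order of $N(n,q)$ in general. The logarithmic factors remain for $n\ge3$, and for large $q$ the exponent of $n$ is only confined between $3/2$ and $5/3$. Our constants are large, so we say nothing new about small cases.

\section{The basic switching construction}

Embeddings are piecewise linear, cycles are oriented, and $q=2^r$ with $r\ge1$. We write $\Z_q=\Z/q\Z$ and $e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to the nearest integer. Linking number is symmetric and bilinear on disjoint $1$-cycles. Beyond this, the upper bounds use one topological fact \cite{cg}: in an embedded $K_6$, the linking numbers of the ten pairs of disjoint triangles have odd sum.

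Take disjoint triangles $T_i=a_ic_ib_i$ for $1\le i\le m$, where $m\ge2$. As in \cite{fmn}, join them by the cycle $V=a_1b_1a_2b_2\cdots a_mb_m$. For each $x\in\{0,1\}^m$, the chain
\[
V(x)=V+\sum_i x_iT_i
\]
is a simple cycle, obtained by detouring through $c_i$ whenever $x_i=1$. We call this family of cycles the \emph{frame} on $T_1,\dots,T_m$. Our links will consist of one cycle from each of several disjoint frames.

We first show that random triangles have a linking matrix of large rank mod $2$. Related rank bounds for crossing matrices appear in \cite{fk}. Put $\delta=1/12800$.

\begin{lemma}\label{rank}
Let $T_1,\dots,T_k,T_1',\dots,T_k'$ be a uniformly random sequence of disjoint triangles in an embedded $K_N$, where $N\ge6k$. With probability at least $1-\exp(-\delta^2k/2)$, the matrix $M=(\lk(T_i,T_j'))$ has rank at least $\delta k$ mod $2$.
\end{lemma}

\begin{proof}
We work mod $2$. Condition on the vertex sets of the unions $T_i\cup T_i'$, which we call cells. Each cell is split into $(T_i,T_i')$ in one of $20$ ways, uniformly and independently. Let $\rho$ be the largest rank of $M$ over all splittings. We claim that $\rho\ge k/4$.

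Fix splittings that attain $\rho$, and a nonsingular $\rho\times\rho$ submatrix $M_0$ with rows $I$ and columns $J$. Call a cell free if its index is not in $I\cup J$. For sums $z,z'$ of triangles inside free cells, define
\[
u(z)=(\lk(z,T_j'))_{j\in J},\quad v(z)=(\lk(T_i,z))_{i\in I},\quad
\beta(z,z')=u(z)^{T}M_0^{-1}v(z').
\]
If $T,T'$ are disjoint triangles, each inside a free cell, we can resplit the free cells to make $T$ a row and $T'$ a column. Adjoining them to $M_0$ gives a singular matrix, by the maximality of $\rho$. Hence $\lk(T,T')=\beta(T,T')$.

Choose at most $2\rho$ triangles inside free cells whose vectors $(u,v)$ span those of all such triangles. If $k>4\rho$, some free cell $W$ contains none of the chosen triangles. Let $T,T'$ be any triangles in $W$, and let $z$ be a sum of chosen triangles with the same vector $(u,v)$ as $T$. Then
\[
\beta(T,T')=\beta(z,T')=\lk(z,T')=\lk(T',z)=\beta(T',z)=\beta(T',T).
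\]
So $\beta$ is symmetric on the cycle space of $W$. Extend it to a symmetric bilinear form on all $1$-chains of $W$, and expand $\sum\beta(T,T')$, taken over the ten pairs of disjoint triangles, in terms of edges. Each unordered pair of disjoint edges occurs exactly twice. The sum is therefore even, contrary to \cite{cg}. This proves the claim.

The random splitting agrees with the fixed one in each cell with probability $1/20$. The set of agreeing cells can thus be coupled to contain two independent random sets, each including every index independently with probability $1/40$. Keeping each row of a matrix with probability $1/40$ retains at least $1/40$ of its rank in expectation, and the same holds for columns. Hence $M$ has expected rank at least $\rho/1600\ge2\delta k$. Resplitting one cell changes the rank by at most $2$, so the bounded differences inequality \cite{mcd} finishes the proof.
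\end{proof}

We will use Kneser's theorem \cite{kneser}: if $S_1,\dots,S_m$ are nonempty subsets of a finite abelian group and $H$ is the stabilizer of their sum, then
\[
|S_1+\dots+S_m|\ge|H|+\sum_i(|S_i+H|-|H|).
\]
We write $mS$ for the sum of $m$ copies of $S$.

\begin{lemma}\label{kneser}
In $\Z_q$ the following hold.
\begin{enumerate}
\item[(a)] If each $S_i$ contains elements of both parities, then $S_1+\dots+S_m$ either equals $\Z_q$ or has more than $\frac12\sum|S_i|$ elements.
\item[(b)] If $0\in S$ and $q/2\notin mS$, then $|mS|>m(|S|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a proper subgroup $H$ consists of even elements, so $|S_i+H|\ge2|H|$ and $|S_i+H|-|H|\ge|S_i|/2$. In (b), we have $H\subseteq mS$. Every nontrivial subgroup contains $q/2$, so $H$ is trivial.
\end{proof}

Call a random element $Y$ of $\Z_q$ \emph{balanced} if each parity has probability at least $1/3$. Put $\kappa(Y)=\sum_t\Pr(Y=t)^2$. The next lemma is an analogue of an inequality of Kesten \cite{kesten}, proved by the level set method of Hal\'asz \cite{halasz}.

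\begin{lemma}\label{sums}
If $Y_1,\dots,Y_R$ are independent and balanced, with $R\ge2$, then for all $t\in\Z_q$,
\[
\Pr(Y_1+\dots+Y_R=t)\le\frac1q+CR^{-3/2}\sum_i\kappa(Y_i).
\]
\end{lemma}

\begin{proof}
Let $\phi_i(a)=\E e(aY_i/q)$. By Fourier inversion and the AM--GM inequality, the probability is at most $\frac1q+\frac1{qR}\sum_i\sum_{a\ne0}|\phi_i(a)|^R$. Fix $i$ and drop it from the notation. It suffices to show that $\sum_{a\ne0}|\phi(a)|^R\le Cq\kappa/\sqrt R$.

With $Y'$ an independent copy of $Y$, define $\psi\ge0$ by
\[
\psi(a)^2=1-|\phi(a)|^2=\tfrac12\E|1-e(a(Y-Y')/q)|^2.
\]
The second expression shows that $\psi$ is subadditive. Put $\Gamma_s=\{a:\psi(a)\le s\}$. Since $\sum_a|\phi(a)|^2=q\kappa$, we have $|\Gamma_{1/2}|\le\frac43q\kappa$. Since $Y$ is balanced, $q/2\notin\Gamma_{1/2}$. For $0<s\le1/2$ and $m=\lfloor1/(2s)\rfloor$ we have $m\Gamma_s\subseteq\Gamma_{1/2}$, so Lemma \ref{kneser}(b) gives $|\Gamma_s|-1\le6sq\kappa$. As $|\phi|^R\le\exp(-R\psi^2/2)$, the nonzero elements of $\Gamma_{1/2}$ contribute at most
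\[
\int_0^\infty6sq\kappa\cdot Rs\exp(-Rs^2/2)\,ds\le Cq\kappa/\sqrt R.
\]
The elements outside $\Gamma_{1/2}$ contribute at most $(3/4)^{R/2-1}q\kappa$.
\end{proof}

For the next two lemmas assume $q\ge2^{19}$, and let $l\ge64$ be the power of two with $2l^3\le q<16l^3$. Call $z=(z_1,z_2)\in\Z^2$ \emph{generic} if it has an odd coordinate, and $\lambda\cdot z\not\equiv0$ mod $q$ for all nonzero $\lambda\in\Z^2$ with $|\lambda_1|,|\lambda_2|\le l$.

\begin{lemma}\label{generic}
There is an absolute constant $R$ with the following property. Let $M_1,\dots,M_p$ be integer $2\times2$ matrices of odd determinant, with $p\ge Rl^2$. Let $x_1,\dots,x_p$ be independent and uniform in $\{0,1\}^2$. Then for each $z_0\in\Z^2$, the vector $z=z_0+\sum M_ix_i$ is generic with probability at least $1/2$.
\end{lemma}

\begin{proof}
By conditioning on surplus terms, we may assume $p=Rl^2$. Both coordinates of $z$ are even with probability $1/4$. Suppose a forbidden relation $\lambda\cdot z\equiv0$ holds, and divide by $\gcd(\lambda_1,\lambda_2)$. For some $0\le j\le\log l$ we obtain a primitive vector $\mu$ with
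\begin{equation}\label{relation}
|\mu_1|,|\mu_2|\le s=l/2^j,\qquad\mu\cdot z\equiv0\ \text{ mod } Q=q/2^j.
\end{equation}

Fix $j$. There are at most $8s^2$ candidates $\mu$. Divide the terms $M_ix_i$ into $4^jR$ groups of size $s^2$. Let $W$ be the sum of one group, let $W'$ be an independent copy, and put $w=W-W'$. Each $\mu\cdot W$ is balanced in $\Z_Q$, and $\sum_\mu\kappa(\mu\cdot W)$ is the expected number of $\mu$ with $\mu\cdot w\equiv0$ mod $Q$.

If there are more than two such $\mu$, then two of them have a determinant $\Delta$ with $0<|\Delta|\le2s^2$, and $\Delta w\equiv0$ mod $Q$. Since $s$ and $Q$ are powers of two and $Q\ge2s^3$, this forces $w\equiv0$ mod $s$. Each $M_i^T$ permutes $\Z_s^2$. So Fourier inversion, followed by AM--GM over the $s^2$ terms of the group, gives
\[
\Pr(w\equiv0\text{ mod }s)\le\frac1{s^2}\Bigl(\sum_{b\in\Z_s}\cos^{2s^2}\frac{\pi b}s\Bigr)^2
\le\frac1{s^2}\Bigl(\sum_{b\in\Z}\exp(-4b^2)\Bigr)^2\le\frac2{s^2}.
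\]
Hence $\sum_\mu\kappa(\mu\cdot W)\le18$. By Lemma \ref{sums} in $\Z_Q$, some $\mu$ satisfies \eqref{relation} with probability at most
\[
8s^2/Q+C(4^jR)^{-1/2}\le2^{-j}\bigl(4/l+C/\sqrt R\bigr).
\]
For a large integer $R$, the sum over $j$ is at most $1/4$.
\end{proof}

The following argument uses the method of Erd\H os and Heilbronn \cite{eh} and Olson \cite{olson}.

\begin{lemma}\label{cover}
Given $322l^2$ generic vectors, the subset sums of the list of all their coordinates cover $\Z_q$.
\end{lemma}

\begin{proof}
Take the vectors one at a time. Let $S\subseteq\Z_q$ be the set of subset sums so far, suppose that $|S|\le q/2$, and let $z$ be the next vector. The function $d(g)=|(S+g)\setminus S|$ is subadditive. Using $z$ enlarges $S$ by at least $d^*=\max(d(z_1),d(z_2))$ elements. An odd element generates $\Z_q$, so $d^*\ge1$.

Suppose also that $|S|\ge l^2$. The set $U=\{\lambda\cdot z:0\le\lambda_1,\lambda_2\le l\}\subseteq\Z_q$ has $(l+1)^2$ elements and contains both parities. Put $m=\lceil4|S|/l^2\rceil\le5|S|/l^2$. Lemma \ref{kneser}(a) gives $|mU|\ge2|S|$. Since $\sum_g|(S+g)\cap S|=|S|^2$, some $g\in mU$ has $d(g)\ge|S|/2$. On the other hand, $d(g)\le2lmd^*$. Thus $d^*\ge l/20$.

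As $q<16l^3$, any $l^2+160l^2$ of the vectors give more than $q/2$ subset sums. Two subsets of $\Z_q$ of that size have sum $\Z_q$.
\end{proof}

\begin{thm}\label{two}
If $N\ge Cq^{2/3}$, every embedding of $K_N$ contains a cycle $L$ such that $\lk(A,L)$ takes every value mod $q$ as $A$ ranges over the cycles disjoint from $L$.
\end{thm}

\begin{proof}
By increasing $C$, we may assume $q\ge2^{19}$. Fix an absolute constant $k$ for which Lemma \ref{rank} gives rank at least $2$ with probability at least $1/2$. By symmetry, the $2\times2$ linking matrix of two random pairs of triangles, all disjoint, has odd determinant with probability at least $\eta=\frac12\binom k2^{-2}$.

Let $p=\lfloor N/12\rfloor$. Choose $4p$ disjoint triangles at random, arranged as $p$ left pairs and $p$ right pairs. For some choice, at least $\eta p^2$ of the matrices between a left pair and a right pair have odd determinant. Then at least $\eta p/2$ right pairs each have odd determinant with at least $\eta p/2$ left pairs.

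Let $L$ be a uniformly random cycle in the frame on the left triangles. If $C$ is large, Lemma \ref{generic} applies to each of these right pairs $(T,T')$, so $(\lk(T,L),\lk(T',L))$ is generic with probability at least $1/2$. Fix $L$ for which at least $\eta p/4\ge322l^2$ right pairs give generic vectors. For the frame on the right triangles $T_i$ we have
\[
\lk(V(x),L)=\lk(V,L)+\sum_ix_i\lk(T_i,L).
\]
By Lemma \ref{cover}, this takes every value mod $q$.
\end{proof}

\section{Constructions with many components}

We will choose the components one at a time. Each choice restricts the cycles still available in the other frames, so we need estimates that hold for all sufficiently large subsets of a cube. The \emph{density} of $A\subseteq\{0,1\}^k$ is $|A|/2^k$.

Throughout this section, $h$ is a power of two and
\[
2\le h\le q,\qquad D\ge h^2,\qquad k=\lceil C_1D\log D\rceil.
\]
The absolute constant $C_1$ is large enough for the next proof, and also large enough that $D\le\delta k/4$ and $2^{2D}\exp(-\delta^2k/2)<1$. The next lemma adapts the Fourier and encoding argument of Rao and Yehudayoff \cite{ry} to the modulus $h$.

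\begin{lemma}\label{bias}
Let $X$ be uniform on a set $A\subseteq\{0,1\}^k$ of density at least $2^{-D}$. There is a set $\mathcal B(A)\subseteq\Z^k$, made up of at most $2^{\delta k/4}$ classes mod $2$, such that for every $v\notin\mathcal B(A)$ the element $v\cdot X$ of $\Z_q$ is balanced and has $\kappa(v\cdot X)\le2/h$.
\end{lemma}

\begin{proof}
For $x\in A$ and an index $j$, let $p_0,p_1$ be the probabilities of $X_j=0,1$ given $X_{<j}=x_{<j}$. Call $j$ \emph{branching} for $x$ if $p_0,p_1\ge1/4$, and let $b(x)$ count the other indices. The conditional mean of $(2p_{X_j})^{-1/2}$ is $(\sqrt{p_0}+\sqrt{p_1})/\sqrt2$. This is always at most $1$, and it is at most $2^{-1/30}$ when $j$ is not branching. Since $\prod_j2p_{X_j}=2^k/|A|\le2^D$, it follows that $\E2^{b(X)/30}\le2^{D/2}$. Thus
\begin{equation}\label{branch}
\Pr(b(X)>45D)\le2^{-D}.
\end{equation}

Now let $v\in\Z_h^k$. At a branching index, let $f_0,f_1$ be the means of $e(\sum_{i>j}v_iX_i/h)$ given $X_{<j}=x_{<j}$ and $X_j=0,1$. Let $2\pi\alpha_j$ be the argument of $f_0\overline{f_1}$, taken to be $0$ if this product vanishes. Note that $\alpha_j$ depends only on $x_{<j}$ and $v_{>j}$. With $\theta=v_j/h$, we have
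\begin{gather*}
|p_0f_0+p_1e(\theta)f_1|^2=p_0|f_0|^2+p_1|f_1|^2-p_0p_1|f_0-e(\theta)f_1|^2,\\
|f_0-e(\theta)f_1|^2\ge(|f_0|+|f_1|)^2\sin^2\pi(\theta-\alpha_j).
\end{gather*}
Therefore
\[
|p_0f_0+p_1e(\theta)f_1|^2\le(p_0|f_0|^2+p_1|f_1|^2)\exp(-\tfrac34\|\theta-\alpha_j\|^2).
\]
At the other indices, convexity gives the same bound without the exponential factor. Iterating over $j$ yields
\begin{equation}\label{product}
|\E e(v\cdot X/h)|^2\le\E F_X(v),\qquad
F_x(v)=\prod_{j\text{ branching}}\exp(-\tfrac34\|v_j/h-\alpha_j\|^2).
\end{equation}

Choose an absolute constant $\lambda\ge1$ such that $\sum_{u\in\Z}\exp(-\frac34\lambda(u-t)^2)\le2^{\delta/8}$ for all real $t$. Summing over $v_1$, then over $v_2$, and so on, we get
\[
\sum_{v\in\Z_h^k}F_x(v)^{\lambda h^2}\le h^{b(x)}2^{\delta k/8}.
\]
Put $G(v)=\E[F_X(v)1_{b(X)\le45D}]$. Jensen's inequality gives $\sum_vG(v)^{\lambda h^2}\le h^{45D}2^{\delta k/8}$. Call $v$ exceptional if $G(v)>1/(20h)$. For large $C_1$, the number of exceptional vectors is at most
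\[
(20h)^{\lambda h^2}h^{45D}2^{\delta k/8}\le2^{\delta k/4}.
\]
For all other $v$, \eqref{branch} and \eqref{product} give $|\E e(v\cdot X/h)|^2\le2^{-D}+1/(20h)\le1/(5h)$.

Each nonzero $w\in\Z_h^k$ can be written as $2^iw'$ with $w'\not\equiv0$ mod $2$, and the class of $w'$ mod $2$ is determined by $w$. Let $\mathcal B(A)$ consist of the classes that arise in this way from exceptional vectors. Also include the zero class, which we count against the exceptional vector $0$. If $v\notin\mathcal B(A)$ and $a\not\equiv0$ mod $h$, then $av$ is not exceptional. Taking $a=h/2$ shows that $v\cdot X$ is balanced. By Parseval's identity, two independent copies of $v\cdot X$ agree mod $h$ with probability at most $2/h$. The same bound holds mod $q$, because $h$ divides $q$.
\end{proof}

We record a consequence of the size of these sets. Let $\mathcal B$ be any one of them, let $M$ be an integer $k\times k$ matrix of rank at least $\delta k$ mod $2$, and let $X$ be uniform on any set of density at least $2^{-D}$. Then for each fixed $z_0$,
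\begin{equation}\label{avoid}
\Pr(z_0+MX\in\mathcal B)\le2^{\delta k/4}2^{D-\delta k}\le2^{-2D}.
\end{equation}

For $z\in\Z^k$, let $S(z,A)$ be the set of values mod $q$ that $z\cdot x$ takes on at least $|A|/(4q)$ elements $x$ of $A$. This set is never empty.

\begin{lemma}\label{spread}
Let $R\ge2$ and $m\ge1$ be integers with $2mRq^{2m}\le2^{D/2}$. Let $A,A_1,\dots,A_R\subseteq\{0,1\}^k$ have density at least $2^{-D/2}$, and let $M_1,\dots,M_R$ be integer $k\times k$ matrices of rank at least $\delta k$ mod $2$. Put $z=z_0+\sum M_iX_i$, where $z_0\in\Z^k$ is fixed and the $X_i$ are independent and uniform on the $A_i$. With probability at least $1-2^{2-m}$, the set $S(z,A)$ contains both parities and
\[
|S(z,A)|\ge\frac1{4\tau},\qquad\text{where }\tau=\frac1q+\frac{C_2}{h\sqrt R}
\]
and $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $X,X'$ be independent and uniform on $A$. For fixed $z$, put $K(z)=\kappa(z\cdot X)$. If $y_1,\dots,y_m$ are independent copies of $X-X'$, then
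\[
\E K(z)^m=\Pr(z\cdot y_1\equiv\dots\equiv z\cdot y_m\equiv0\text{ mod }q).
\]
We estimate this in $m$ rounds. In round $s$, first reveal $y_s$, and then reveal $Y_{is}=(M_i^Ty_s)\cdot X_i\in\Z_q$ for every $i$. Given the earlier rounds, the $X_i$ are still independent, and each is uniform on some subset $A_{is}$ of $A_i$.

Say that round $s$ fails if, for some $i$, either $A_{is}$ has density below $2^{-D}$, or else $M_i^Ty_s\in\mathcal B(A_{is})$. For fixed $y_1,\dots,y_{s-1}$, the set $A_{is}$ is the part containing $X_i$ in a partition of $A_i$ into at most $q^m$ parts. So the first alternative has probability at most $q^m2^{-D/2}$. The second has probability at most $2^{-2D}$ by \eqref{avoid}, since $y_s$ is independent of $A_{is}$. Thus some round fails with probability at most $2mRq^m2^{-D/2}\le q^{-m}\le\tau^m$.

Whether round $s$ fails is known before the $Y_{is}$ are revealed. If it does not fail, then Lemmas \ref{bias} and \ref{sums} show that $z\cdot y_s=z_0\cdot y_s+\sum_iY_{is}$ vanishes mod $q$ with conditional probability at most $\tau$. Hence $\E K(z)^m\le2\tau^m$.

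By Markov's inequality and \eqref{avoid}, with probability at least $1-2^{1-m}-2^{-2D}\ge1-2^{2-m}$ we have both $K(z)\le2\tau$ and $z\notin\mathcal B(A)$. Fix such a $z$. The variable $z\cdot X$ is balanced, and it lies outside $S(z,A)$ with probability at most $1/4$. So $S(z,A)$ contains both parities. Finally, the Cauchy--Schwarz inequality gives $9/16\le2\tau|S(z,A)|$.
\end{proof}

A \emph{block} is a list of $k$ disjoint triangles. By Lemma \ref{rank} and a union bound, if $b\le2^D$ then every embedded $K_{3kb}$ contains $b$ disjoint blocks, any two of which have a linking matrix of rank at least $\delta k$ mod $2$. We build disjoint frames from such blocks. Each block carries an \emph{allowed set} in $\{0,1\}^k$. A cycle $V(x)$ is \emph{allowed} if the restriction of $x$ to each block lies in that block's allowed set.

\begin{lemma}\label{step}
Consider one frame with $R_0\ge2$ blocks, and at most $n$ other frames with $R$ blocks each. Suppose that all allowed sets have density at least $2^{-D/2}$ and that, with $m=\lceil\log n\rceil+4$,
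\begin{equation}\label{conditions}
R\ge16+\frac{16C_2q}{h\sqrt{R_0}},\qquad2mR_0q^{2m}\le2^{D/2}.
\end{equation}
Assign an integer $t_j$ to the $j$th of the other frames. We can then choose an allowed cycle $L$ in the first frame, and shrink each allowed set of the other frames by a factor of at most $4q$, so that every allowed cycle $Z$ of the $j$th frame has $\lk(L,Z)\equiv t_j$ mod $q$.
\end{lemma}

\begin{proof}
Choose $L$ uniformly among the allowed cycles of the first frame. Consider a block of another frame, with allowed set $A$, and let $z$ list the linking numbers of $L$ with its triangles. This vector has the form treated in Lemma \ref{spread}, with $R_0$ summands. Call the block good if the conclusion of that lemma holds. By Markov's inequality, a given frame has fewer than $R/2$ good blocks with probability at most $2^{3-m}<1/n$. So we may fix $L$ for which each of the other frames has at least $R/2$ good blocks.

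In the $j$th frame, write $z_i$ and $A_i$ for the data of the $i$th block, and $x_i$ for the restriction of $x$ to that block. Then
\[
\lk(L,V(x))=\lk(L,V)+\sum_{i=1}^Rz_i\cdot x_i.
\]
By \eqref{conditions}, the sets $S(z_i,A_i)$ of the good blocks have total size at least $R/(8\tau)\ge2q$. Their sum is $\Z_q$ by Lemma \ref{kneser}(a), and the remaining sets are nonempty. Hence there are $g_i\in S(z_i,A_i)$ with $\sum_{i=1}^Rg_i\equiv t_j-\lk(L,V)$. Replace $A_i$ by $\{x_i\in A_i:z_i\cdot x_i\equiv g_i\}$.
\end{proof}

\begin{thm}\label{many}
For all $n\ge2$ and $q=2^r$,
\[
N(n,q)\le C\bigl(n^2r+n^{5/3}(rq)^{2/3}\bigr)\log(nr).
\]
\end{thm}

\begin{proof}
Fix $C_3\ge32$ with $C_3^{3/2}\ge32C_2$. Let $D=C_4nr$, let $h$ be the largest power of two not exceeding $\min(q,\sqrt D)$, and put $R=R_0=\lceil C_3(q/h)^{2/3}\rceil$. The first condition in \eqref{conditions} holds. Since $R\le2C_3q$ and $m\le3n$, a large absolute constant $C_4$ ensures the second condition, and also $(4q)^n\le2^{D/2}$ and $nR\le2^D$.

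Take $n$ frames of $R$ blocks each, with every allowed set equal to $\{0,1\}^k$. For $i=1,\dots,n-1$, apply Lemma \ref{step} to frame $i$ and the frames $j>i$, with targets $t_{ij}$. Call the chosen cycle $L_i$. The densities never fall below $(4q)^{-n}$, so the lemma applies at each step. Let $L_n$ be any allowed cycle of the last frame. Allowed sets only shrink, so $\lk(L_i,L_j)\equiv t_{ij}$ for all $i<j$.

We have used $3nRk$ vertices. The bound follows from $k\le Cnr\log(nr)$ and $R\le C(1+q^{2/3}(nr)^{-1/3})$.
\end{proof}

A single application of Lemma \ref{step}, with a larger first frame, gives the following.

\begin{cor}\label{keys}
If $N\ge C(n+(nq)^{2/3})\log^3(nq)$, then for all integers $t_1,\dots,t_n$, every embedding of $K_N$ contains a link $L,Z_1,\dots,Z_n$ with $\lk(L,Z_i)\equiv t_i$ mod $q$.
\end{cor}

\begin{proof}
Take $h=2$, $R=32+\lceil C_3q^{2/3}n^{-1/3}\rceil$, $R_0=nR$ and $D=C_5r\log(2n)$. For a large absolute constant $C_5$, both \eqref{conditions} and $2nR\le2^D$ hold. Apply Lemma \ref{step} with all allowed sets equal to $\{0,1\}^k$. This uses $6nRk$ vertices, and $k\le C\log^3(nq)$.
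\end{proof}

\section{Lower bound constructions}

Place the vertices $1,\dots,N$ in order around a circle, in general position. Draw each edge $ab$, with $a<b$, as a chord oriented from $a$ to $b$. The crossings are the pairs $ab,cd$ with $a<c<b<d$. By choosing which strand passes over, we may give each crossing either sign. A linking number is half the sum of the signs of the crossings between the two components, adjusted for their orientations.

\begin{lemma}\label{small}
Some embedding of $K_N$ has $|\lk(x,y)|\le CN^{3/2}$ whenever $x$ and $y$ are disjoint and each is a union of disjoint oriented cycles.
\end{lemma}

\begin{proof}
Take independent uniform signs $\varepsilon_{cb}$ for $c<b$, and give the crossing $a<c<b<d$ the sign $\varepsilon_{cb}$. Regard $x$ and $y$ as $1$-chains. Then $2\lk(x,y)=F(x,y)+F(y,x)$, where
\[
F(x,y)=\sum_{c<b}\varepsilon_{cb}u_{cb}v_{cb},\qquad
u_{cb}=\sum_{a<c}x_{ab},\qquad v_{cb}=\sum_{d>b}y_{cd}.
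\]
Each vertex meets at most two edges of $x$ or of $y$, so $|u_{cb}|,|v_{cb}|\le2$. For the same reason,
\[
\Bigl|\sum_{c<b}\varepsilon_{cb}u_{cb}\Bigr|\le2\sum_b\max_a\Bigl|\sum_{a<c<b}\varepsilon_{cb}\Bigr|.
\]
The right side does not depend on $x$, and its mean is at most $4N^{3/2}$ by Doob's maximal inequality. The same estimate holds for $v$.

Talagrand's contraction principle \cite[Theorem 4.12]{lt} states that
\[
\E\sup_{t\in T}\Bigl|\sum_i\varepsilon_i\varphi(t_i)\Bigr|\le2\,\E\sup_{t\in T}\Bigl|\sum_i\varepsilon_it_i\Bigr|
\]
for every bounded set $T$ of real vectors and every $1$-Lipschitz $\varphi$ with $\varphi(0)=0$. Apply it to the vectors $u+v$ and to the vectors $u-v$, with $\varphi(t)=\min(t^2,16)/8$. Since $4uv=(u+v)^2-(u-v)^2$, we obtain $\E\max_{x,y}|F(x,y)|\le CN^{3/2}$. Some choice of signs satisfies this bound.
\end{proof}

\begin{thm}\label{twolower}
If $N\le cq^{2/3}$, then for each integer $t$ some embedding of $K_N$ has no nonzero linking number congruent to $t$ mod $q$.
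\end{thm}

\begin{proof}
For small $c$, Lemma \ref{small} gives an embedding in which all linking numbers have absolute value below $q/4$. This settles the case $t\equiv0$.

Otherwise, let $2^j<q$ be the largest power of two dividing $t$. There is an odd $u$ with $ut\equiv q/2$ if $2^j=q/2$, and with $ut\equiv q/2+2^j$ if $2^j\le q/4$. No linking number of our embedding is congruent to $ut$. Choose $p>0$ with $pu\equiv1$ mod $q$, and replace each crossing by $p$ half twists of the same sign. Every linking number is multiplied by $p$, so none is now congruent to $t$.
\end{proof}

Lemma \ref{small} also shows that Corollary \ref{keys} is optimal apart from the logarithm. Take every $t_i=q/2$, and reorient the $Z_i$ so that $\lk(L,Z_i)>0$. Then $nq/2\le\lk(L,\sum Z_i)\le CN^{3/2}$. Since also $N>3n$, at least $c(n+(nq)^{2/3})$ vertices are needed.

For the last theorem we make most crossings contribute only a matrix of low rank, which has too few parameters to match an arbitrary target.

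\begin{thm}\label{manylower}
For all $n\ge2$ and $q=2^r$,
\[
N(n,q)\ge c\Bigl(\frac{n^2r}{\log(nr)}+\frac{n^{3/2}q^{2/3}}{\sqrt{\log(nq)}}\Bigr).
\]
\end{thm}

\begin{proof}
Let $N=N(n,q)\ge3n$ and $P=\binom n2$. An ordered, oriented link is specified by giving the component and the successor of each vertex it uses. So $K_N$ contains at most $N^{2N}$ links of $n$ components, and $q^P\le N^{2N}$. This gives $N\ge cn^2r/\log(nr)$. For $q<2^{19}$ that bound implies the theorem, so assume $q\ge2^{19}$.

Divide $1,\dots,N$ into $K=\lceil\sqrt{n/r}\,\rceil$ intervals, each of size at most $2N/K$. Call a crossing \emph{coarse} if its four endpoints lie in different intervals, and \emph{fine} otherwise. Give each coarse crossing the sign $+1$, and give the fine crossings independent uniform signs.

For a cycle $x$ and intervals $I<J$, put $\xi_{IJ}(x)=\sum_{a\in I,b\in J}x_{ab}$. The coarse crossings contribute
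\[
\sum_{I<I'<J<J'}\bigl(\xi_{IJ}(x)\xi_{I'J'}(y)+\xi_{IJ}(y)\xi_{I'J'}(x)\bigr)
\]
to $2\lk(x,y)$. Note that $\binom K2\le2n/r$. Hence, as the link varies, the coarse contribution to the array $(2\lk(L_i,L_j))_{i<j}$ takes at most
\[
(2q)^{n\binom K2}\le2^{4n^2}\le2^{16P}
\]
values mod $2q$.

Let $E_{ij}$ be the contribution of the fine crossings to $2\lk(L_i,L_j)$. The two edges of a fine crossing have endpoints in a common interval, and at most $4N/K$ edges of a link meet any one interval. So a link has at most $8N^2/K$ fine crossings. For each link and each of the $2^P$ choices of signs, $\sum_{i<j}\pm E_{ij}$ is thus a sum of at most $8N^2/K$ independent uniform signs. There are at most $N^{2N}2^P\le N^{4N}$ such sums. By Hoeffding's inequality and a union bound, we can fix the embedding so that every link satisfies
\[
\sum_{i<j}|E_{ij}|\le B,\qquad\text{where }B=C\sqrt{N^3(\log N)/K}.
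\]

The number of integer arrays satisfying this inequality is at most the volume of the $\ell^1$ ball of radius $B+P/2$ in $\mathbf R^P$. That volume is $(2B+P)^P/P!\le3^P(1+2B/P)^P$. All $q^P$ arrays of linking numbers mod $q$ occur, so $q\le2^{18}(1+2B/P)$. Hence $B\ge cn^2q$, that is,
\[
N^3\log N\ge cn^4Kq^2\ge cn^{9/2}q^2/\sqrt r.
\]
If $N\ge(nq)^2$ there is nothing to prove. Otherwise $\log N\le2\log(nq)$. Since also $r\le\log(nq)$, we conclude that $N\ge cn^{3/2}q^{2/3}/\sqrt{\log(nq)}$.
\end{proof}

\end{document}
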